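\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\title{Existential fragments of henselian valued fields:\\ the valuation costs no quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rfour}{$(\mathrm{R}4)$}
\newcommand{\Rf}[1]{$(\mathrm{R}4_{#1})$}
\newcommand{\Hpi}{H^{\varpi}}
\newcommand{\Lring}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathfrak{L}_{\mathrm{val}}}
\newcommand{\Ldiv}{\mathfrak{L}_{\mathrm{div}}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
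\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ls}[2]{#1(\!(#2)\!)}
\newcommand{\frag}[1]{\exists_{#1}\exists_1\exists_1^{<p}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We strengthen the monotonicity theorem of Anscombe and Fehm for henselian valued fields of characteristic $p$ with parameters. For sentences that involve the valuation and have $n$ existential quantifiers, we weaken its hypothesis from \Rf{n+1} to \Rf{n}, which is also necessary. The same hypothesis covers the $\exists_{n-1}\exists_1$-fragment, even with a further layer of quantified variables of degree less than $p$. It follows unconditionally that the $\exists_4$-theory and the $\exists_3\exists_1$-theory of $\ls{\FF_q}{t}$ are decidable in the language with the valuation and $t$, as are the sentences with five quantifiers in which one variable has degree less than $p$.
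\end{abstract}

\maketitle

\section{Introduction}

\noindent
It is an open problem whether the existential theory of the local field $\ls{\FF_q}{t}$ is decidable when $t$ is allowed as a parameter. Without the parameter it is decidable \cite{AF16}. With it, decidability follows from resolution of singularities \cite{DS}, and already from the following weaker hypothesis \cite{ADF23}, which is known for perfect $F$ \cite{Kuh04} (see Section~\ref{sec:notation} for the terminology):
\begin{enumerate}
\item[\Rfour] A large field $F$ is existentially closed in every extension that carries an $F$-rational valuation.
\end{enumerate}
Anscombe and Fehm \cite{AF26} graded this hypothesis by the number of quantifiers:
\begin{enumerate}
\item[\Rf{n}] If $F$ is large and $N$ carries an $F$-rational valuation, then every $\exists_n$-$\Lring(F)$-sentence true in $N$ is true in $F$.
\end{enumerate}
They deduced \Rf{4} from the resolution of threefolds by Cossart and Piltant \cite{CP}, and proved:

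\begin{theorem}[{\cite[Theorems 1.4 and 4.8]{AF26}}]\label{thm:old}
Let $(K,v,t)$ and $(L,w,s)$ be equicharacteristic henselian valued fields with distinguished uniformizers, and suppose $\Th_{\exists_n}(Kv)\subseteq\Th_{\exists_n}(Lw)$.
\begin{enumerate}
\item Under \Rf{n}, we have $\Th_{\exists_n}(K,t)\subseteq\Th_{\exists_n}(L,s)$.
\item Under \Rf{n+1}, we have $\Th_{\exists_n}(K,v,t)\subseteq\Th_{\exists_n}(L,w,s)$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) is stronger because one quantifier is spent on defining the valuation. Accordingly, their unconditional decidability results for $\ls{\FF_q}{t}$ reach the fragments $\exists_4$ and $\exists_3\exists_1$ without the valuation, but only $\exists_3$ with it \cite[Corollary 7.5]{AF26}. The $\exists_{n-1}\exists_1$-fragment with the valuation is left open there even under \Rf{n+1} \cite[Remark 5.6]{AF26}.

We show that this loss can be avoided, and that one can go further. We allow atomic formulas $v(x)\leq v(y)$ and not only $v(x)\geq0$. The fragment $\frag{n-1}$ below arises from $\exists_{n-1}\exists_1$ by adding an innermost layer of quantifiers over variables that occur with degree less than $p$.

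\begin{theorem}\label{thm:intro}
Let $(K,v,t)$ and $(L,w,s)$ be henselian valued fields of characteristic $p>0$ with distinguished uniformizers. Let $n\geq1$ and assume \Rf{n}.
\begin{enumerate}
\item If $\Th_{\exists_n}(Kv)\subseteq\Th_{\exists_n}(Lw)$, then $\Th_{\exists_n}(K,v,t)\subseteq\Th_{\exists_n}(L,w,s)$.
\item If $\Th_{\exists}(Kv)\subseteq\Th_{\exists}(Lw)$, then $\Th_{\frag{n-1}}(K,v,t)\subseteq\Th_{\frag{n-1}}(L,w,s)$.
\end{enumerate}
\end{theorem}

As in \cite{AF26}, we prove this with parameters from a discretely valued subfield (Theorem~\ref{thm:main}). In that generality, each of (1) and (2) is equivalent to \Rf{n} (Proposition~\ref{prop:converse}), so the hypothesis is optimal. For $n=4$ there is no hypothesis, and we obtain (Corollary~\ref{cor:decidable}):

\begin{corollary}
The theory $\Th_{\frag{3}}(\ls{\FF_q}{t},v_t,t)$ is decidable. In particular, so are
\[
\Th_{\exists_4}(\ls{\FF_q}{t},v_t,t)\quad\text{and}\quad\Th_{\exists_3\exists_1}(\ls{\FF_q}{t},v_t,t),
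\]
and so is the set of true $\exists_5$-sentences in which some variable has degree less than $p$.
\end{corollary}

The reduction to a statement about rational valuations is that of \cite{ADF23,AF26}. The new step removes one dimension from that statement. We replace a transcendental witness by the generic point of a disc around it, chosen so large that a transcendental element appears in the residue field. The new residue field is finitely generated, so it lifts to a field of constants, and over these constants the transcendence degree has dropped. This can be done for any number of witnesses at once. Describing valuations on a rational function field by generic points of discs is classical, cf.\ \cite{Mac36,Ohm}, and replacing a place by a better one nearby is in the spirit of \cite{Kuh04}.

We do not prove \Rfour, or even \Rf{5}, and the decidability of the full existential theory remains open. What we obtain beyond threefolds is the conclusion of \Rfour\ for a class of fourfolds (Corollary~\ref{cor:fourfolds}). For the status of \Rfour\ see \cite[Open problem 14]{Kuh25}. Among other recent work, Knaf and Kuhlmann \cite{KK26} prove \Rfour\ for function fields after a finite purely inseparable extension of constants, and Dittmann \cite{Dit26} relaxes the separability assumptions of \cite{ADF23} while assuming \Rfour.

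\section{Notation}\label{sec:notation}

\noindent
Unless stated otherwise, all fields have a fixed characteristic $p>0$, and \Rf{n} refers to this characteristic. In characteristic zero no hypothesis is needed, see \cite[Remark 4.11]{AF26}.

We write $\OO_v$, $\mathfrak m_v$, $vK$ and $Kv$ for the valuation ring, maximal ideal, value group and residue field of $(K,v)$. Further, $K^h$ is the henselization and $\overline K$ the algebraic closure. A \emph{uniformizer} is an element of least positive value. We write $\rv$ for the quotient map $K^\times\to\RV(K)=K^\times/(1+\mathfrak m_v)$. If $K$ is henselian and $p\nmid e$, then $x$ is an $e$-th power as soon as $\rv(x)$ is. Every valued field has a henselian algebraic extension with the same residue field and divisible value group.

A finite extension of a henselian field is \emph{tame} if it has no defect, its ramification index is prime to $p$, and its residue extension is separable. An algebraic extension is tame if its finite subextensions are. Composita and towers of tame extensions are tame, and by Ostrowski's lemma so is every extension of degree less than $p$.

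A valuation $\omega$ on an extension $M$ of $F$ is \emph{$F$-rational} if it is trivial on $F$ and $M\omega=F$. Then $M/F$ is separable \cite[Lemma 2.6.9]{FJ}. If $\nu$ is a valuation on $F$, the composite valuation on $M$ is written $\nu\circ\omega$. It is henselian if $\nu$ and $\omega$ are \cite[Corollary 4.1.4]{EP}. A field $F$ is \emph{large} if $F\prec_\exists\ls{F}{g}$. Every field with a nontrivial henselian valuation is large \cite{Pop14}.

We regard valued fields as structures in $\Ldiv=\Lring\cup\{\mid\}$, where $x\mid y$ means $v(x)\leq v(y)$. Since $x\in\OO_v$ reads $1\mid x$, our results include the corresponding ones for the language $\Lval=\Lring\cup\{\OO\}$ of \cite{AF26}. Let $\Hpi$ be the theory of henselian valued fields with uniformizer $\varpi$. In its models, $\exists z(z^2+z=\varpi x^2)$ defines the valuation ring \cite[Lemma 3.2]{AF26}, and $x\nmid y$ is equivalent to $y\neq0\wedge\varpi y\mid x$. Hence every existential $\Ldiv(\varpi)$-formula is equivalent modulo $\Hpi$ to an existential $\Lring(\varpi)$-formula, which we call its \emph{ring translation}.

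In the following definitions, $\psi$ is quantifier-free and dummy quantifiers are allowed.
\begin{itemize}
\item An \emph{$\exists_m$-formula} has the form $\exists x_1,\dots,x_m\,\psi$.
\item An \emph{$\exists_m\exists_1$-formula} has the form $\exists x_1,\dots,x_m\,\chi$, where $\chi$ is a positive boolean combination of formulas $\exists y\,\psi$.
\item An \emph{$\frag{m}$-formula} has the form $\exists x_1,\dots,x_m\,\chi$, where $\chi$ is a positive boolean combination of formulas $\exists y\,\chi'$, each $\chi'$ is a positive boolean combination of formulas $\exists z\,\psi$, and all polynomials in $\psi$ have degree less than $p$ in $z$.
\end{itemize}
Thus $\exists_n\subseteq\exists_{n-1}\exists_1\subseteq\frag{n-1}$. For a fragment $\mathcal F$, we denote by $\Th_{\mathcal F}(K,v,C)$ the set of positive boolean combinations of $\mathcal F$-$\Ldiv(C)$-sentences true in $(K,v)$, and by $\Th_{\mathcal F}(K,C)$ the analogous set for $\Lring(C)$.

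\section{Moving one variable}

\noindent
We prove two lemmas on polynomials in one variable. The first enlarges a point to a disc. Property (b) in it is needed only for the variables of degree less than $p$.

Let $\omega$ be an $F$-rational valuation on $M$, and let $g$ be an indeterminate. We denote by $\tilde\omega$ the Gauss extension of $\omega$ to $M(g)$, with residue field $F(g)$, and by $\omega'$ its composition with the $g$-adic valuation on $F(g)$. Then $\omega'$ extends $\omega$, and $\varepsilon=\omega'(g)$ satisfies $0<m\varepsilon<\gamma$ for all integers $m\geq1$ and all positive $\gamma\in\omega M$.

\begin{lemma}\label{lem:disc}
Suppose that $\omega M$ is divisible. Let $F\subseteq E\subseteq M$, let $b\in\OO_\omega$ be transcendental over $E$, let $\PP\subseteq E[Y]\setminus\{0\}$ be finite, and let $e\geq1$ be prime to $p$. Then there is $s\in M^\times$ such that $y=b+sg^e$ has the following properties:
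\begin{enumerate}[(a)]
\item For $f,h\in\PP$, if $\omega f(b)>\omega h(b)$, then $\omega'f(y)>\omega'h(y)$.
\item For $f\in\PP$, the element $\rv(f(y)/f(b))$ is an $e$-th power in $\RV(M(g),\omega')$.
\item The residue field $E(y)\tilde\omega\subseteq F(g)$ is transcendental over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\omega$ to $\overline M$, and define $\tilde\omega$ and $\omega'$ on $\overline M(g)$ in the same way. We take $\rv$ with respect to $\omega'$. Put $\Delta=\omega\overline E\subseteq\omega M$. We may assume $Y\in\PP$. Among all roots of members of $\PP$, let $\alpha\in\overline E$ be one for which $\gamma=\omega(b-\alpha)$ is maximal. Then $\gamma\geq\omega(b)\geq0$.

We first observe that (c) holds whenever
\begin{equation}\label{eqn:radius}
\omega(s)\in\Delta\quad\text{and}\quad\omega(s)\leq\gamma.
\end{equation}
Indeed, choose $d\in\overline E$ with $\omega(d)=\omega(s)$. The $\tilde\omega$-residue of $(y-\alpha)/d$ is $c_0+c_1g^e$ with $c_0,c_1\in\overline F$ and $c_1\neq0$. It is transcendental over $F$ and lies in $\overline E(y)\tilde\omega$, which is algebraic over $E(y)\tilde\omega$.

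If $\gamma\in\Delta$, take any $s$ with $\omega(s)=\gamma$. Then $\omega'(y-b)>\omega(b-\beta)$ for every root $\beta$, so $\rv f(y)=\rv f(b)$ for all $f\in\PP$. This gives (a) and (b).

Now suppose $\gamma\notin\Delta$, so that $\gamma>0$. Every root $\beta$ has $\omega(\alpha-\beta)\in\Delta\cup\{\infty\}$. Call $\beta$ \emph{near} if this value is greater than $\gamma$, and \emph{far} if it is smaller. Put $\tau=\rv(b-\alpha)$. We have $\rv(b-\beta)=\tau$ for near $\beta$, and $\omega(b-\beta)=\omega(\alpha-\beta)$ for far $\beta$. If $m_f$ is the number of near roots of $f\in\PP$, counted with multiplicity, then
\[
\omega f(b)=a_f+m_f\gamma\quad\text{with }a_f\in\Delta.
\]
Let $D\subseteq\Delta$ be the finite set consisting of $0$, the values $\omega(\alpha-\beta)$ for far $\beta$, and the quotients $(a_h-a_f)/(m_f-m_h)$ for $f,h\in\PP$ with $m_f\neq m_h$. Let $\delta$ be the largest element of $D$ below $\gamma$, and put $\delta'=\delta+e\varepsilon$. Then $\delta<\delta'<\gamma$, and $D$ does not meet the interval $[\delta',\gamma]$.

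Let $s\in M$ be any element with $\omega(s)=\delta$. Then \eqref{eqn:radius} holds. We have $\rv(y-\beta)=\rv(sg^e)$ for near $\beta$, and $\rv(y-\beta)=\rv(b-\beta)$ for far $\beta$. Therefore
\begin{equation}\label{eqn:rv}
\rv\big(f(y)/f(b)\big)=\big(\rv(sg^e)\,\tau^{-1}\big)^{m_f}\qquad(f\in\PP).
\end{equation}
In particular $\omega'f(y)=a_f+m_f\delta'$. By the choice of $D$, the function $x\mapsto(a_f-a_h)+(m_f-m_h)x$ has the same sign at $\delta'$ and at $\gamma$. This proves (a).

It remains to choose $s$ so that (b) holds. For $f\in\PP$ write $f(b+X)=\sum_if_iX^i$ with $f_i\in M$. The polynomial
\[
\sum_i\frac{f_i}{f_0}(b-\alpha)^iX^i=\prod_{f(\beta)=0}\Big(1+\frac{b-\alpha}{b-\beta}X\Big)
\]
has integral coefficients and reduction $(1+X)^{m_f}$. Hence $\tau^i\in\RV(M)$ whenever $p\nmid\binom{m_f}{i}$. In particular $\tau^{m_f}\in\RV(M)$ for all $f\in\PP$. Taking for $f$ a polynomial with root $\alpha$, and for $i$ the largest power of $p$ dividing $m_f$, we also get $\tau^q\in\RV(M)$ for all sufficiently large powers $q$ of $p$. Fix such a $q$ with $q\equiv1\pmod e$, and choose $s_0\in M$ with $\rv(s_0)=\tau^q$. As $\omega M$ is divisible, there is $s_1\in M$ such that $s=s_0s_1^e$ has value $\delta$. For this $s$, the right-hand side of \eqref{eqn:rv} equals
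\[
\Big(\rv(s_1g)^{m_f}\,(\tau^{m_f})^{(q-1)/e}\Big)^e,
\]
which is an $e$-th power in $\RV(M(g),\omega')$.
\end{proof}

The second lemma deals with variables of small degree. It rests on the classical device of averaging conjugates, cf.\ \cite{Ax70}.

\begin{lemma}\label{lem:tame}
Let $(T,\omega)\subseteq(M,\omega)$ be henselian valued fields with the same residue field. Suppose that $\omega T$ is nontrivial and divisible by every prime other than $p$. Let $\PP\subseteq T[Z]$ be a finite set of polynomials of degree less than $p$, and let $z\in M$. Then there is $z'\in T$ such that for all $f,h\in\PP$,
\[
f(z)=0\iff f(z')=0,\qquad\text{and}\qquad\omega f(z)>\omega h(z)\implies\omega f(z')>\omega h(z').
\]
\end{lemma}

\begin{proof}
We may assume $0\notin\PP$ and $Z\in\PP$. Let $\beta\in\overline M$ be a root of a member of $\PP$. The extension $T(\beta)/T$ is tame, and its ramification index is $1$ by the assumption on $\omega T$. So its degree equals its residue degree. Since $M\omega=T\omega$, it follows that the minimal polynomial of $\beta$ over $T$ stays irreducible over $M$. In particular, if $z$ is one of these roots, then $z\in T$ and we are done.

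Otherwise, let $\alpha$ be a root for which $\gamma=\omega(z-\alpha)$ is maximal. The conjugates of $\alpha$ over $T$ are conjugate over the henselian field $M$, so each of them, say $\alpha'$, has $\omega(z-\alpha')=\gamma$. There are fewer than $p$ of them, so their arithmetic mean $c\in T$ is defined, and $\omega(z-c)\geq\gamma$.

If $\omega(z-c)>\gamma$ or $\gamma\in\omega T$, then there is $z'\in T$ with $\omega(z-z')>\gamma$, because the residue fields agree. Then $\rv f(z')=\rv f(z)$ for all $f\in\PP$, which suffices.

There remains the case $\omega(z-c)=\gamma\notin\omega T$. All values $\omega(c-\beta)$ lie in $\omega T\cup\{\infty\}$. Let $m_f<p$ be the number of roots $\beta$ of $f$ with $\omega(c-\beta)>\gamma$, counted with multiplicity. There are $a_f\in\omega T$ such that $\omega f(c+s)=a_f+m_f\,\omega(s)$ for all $s\in M^\times$ whose value lies strictly on the same side as $\gamma$ of every $\omega(c-\beta)$. This applies to $s=z-c$. Let $D$ consist of the finite values $\omega(c-\beta)$ and the quotients $(a_h-a_f)/(m_f-m_h)$ with $m_f\neq m_h$. Since $|m_f-m_h|<p$, we have $D\subseteq\omega T$. The order on $\omega T$ is dense and has no endpoints, so some $s\in T^\times$ has its value in the same position relative to $D$ as $\gamma$. Then $z'=c+s$ is as required.
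\end{proof}

\section{Lowering the dimension}

\noindent
In this section we show that \Rf{n} applies to certain fields of transcendence degree greater than $n-1$. We begin with two standard observations.

\begin{lemma}\label{lem:constants}
Let $\omega$ be a $k$-rational valuation on $N$, and let $k'/k$ be a field extension. Then $\omega$ extends to a $k'$-rational valuation on some compositum $Nk'$ over $k$.
\end{lemma}

\begin{proof}
For purely transcendental $k'/k$, take the Gauss extension. For algebraic $k'/k$, take any compositum and any extension of $\omega$. For each finite subextension $k''/k$, the residue field of $Nk''$ contains $k''$ and has degree at most $[Nk'':N]\leq[k'':k]$ over $k$. Hence it equals $k''$.
\end{proof}

\begin{lemma}\label{lem:residue}
Assume \Rf{n}. Let $F\prec_\exists F_1$ be fields with $F_1$ large. Let $B/F$ be a finitely generated extension with a valuation $\omega$ that is trivial on $F$. Suppose that $k=B\omega$ is finitely generated over $F$ and embeds into $F_1$ over $F$, and that
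\[
\trdeg(B/F)\leq\trdeg(k/F)+n-1.
\]
Then $F\prec_\exists B$.
\end{lemma}

\begin{proof}
Since $F\prec_\exists k$, the extension $k/F$ is separable. Lifting a separating transcendence basis and applying Hensel's lemma, we obtain a copy of $k$ in $B^h$ that contains $F$ and over which $\omega$ is rational. By Lemma~\ref{lem:constants}, some compositum $N=B^hF_1$ over this copy carries an $F_1$-rational valuation. We have $\trdeg(N/F_1)\leq n-1$.

Let $N_0/F_1$ be a finitely generated subextension. It is separable, so it is generated by $n$ elements, say $N_0=F_1(V)$ with a closed subvariety $V\subseteq\mathbb A^n$. For a polynomial $h$ that does not vanish on $V$, the $\exists_n$-sentence $\exists x\,(x\in V\wedge h(x)\neq0)$ holds in $N$, hence in $F_1$ by \Rf{n}. So $V(F_1)$ is Zariski-dense in $V$, which means that $F_1\prec_\exists N_0$ \cite[Fact 2.3]{Pop14}. Thus $F\prec_\exists F_1\prec_\exists N$, and $B\subseteq N$.
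\end{proof}

\begin{theorem}\label{thm:drop}
Assume \Rf{n}. Let $F$ be large, let $\omega$ be a henselian $F$-rational valuation on $M$, and let $E\subseteq M$ be finitely generated over $F$ with $\trdeg(E/F)\leq n-1$. For $i=1,\dots,l$, let $b_i\in M$, let $T_i\subseteq M$ be a tame algebraic extension of $E(b_i)^h$, and let $\varphi_i$ be an existential $\Lring(E)$-sentence true in $T_i$. Then there is an extension $B$ of $E$ such that $B\models\varphi_1\wedge\dots\wedge\varphi_l$ and $F\prec_\exists B$.
\end{theorem}

\begin{proof}
We may assume that $\omega M$ is divisible and that each $T_i/E(b_i)^h$ is finite. Inverting $b_i$ if necessary, we may assume $b_i\in\OO_\omega$. Number the $b_i$ so that exactly $b_1,\dots,b_r$ are transcendental over $E$.

We first show that for $i\leq r$ the truth of $\varphi_i$ depends only on finitely many conditions on $b_i$. Drop the index $i$ for the moment. Write $\omega T/\omega E(b)=\bigoplus_j\ZZ/e_j\ZZ$, and let $x_j\in T$ be an element whose value generates the $j$-th summand. The $e_j$ are prime to $p$. As $T$ and $E(b)$ both have residue field $F$, the class $\rv(x_j^{e_j})$ lies in $\RV(E(b))$. Multiplying $x_j$ by an element of $E[b]$, we can arrange that $\rv(x_j^{e_j})=\rv(u_j(b))$ with $u_j\in E[Y]$. By Hensel's lemma, $u_j(b)=\theta_j^{e_j}$ for some $\theta_j\in T$. Put $e=\prod_je_j$. The $\theta_j$ generate an extension of $E(b)^h$ of ramification index $e$, and $[T:E(b)^h]=e$ by tameness. Hence
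\begin{equation}\label{eqn:kummer}
T\cong E(b)^h[(X_j)_j]\big/\big(X_j^{e_j}-u_j(b)\big)_j.
\end{equation}
Consider a henselian extension $(N,\omega_N)$ of $(E,\omega)$ with an element $y$ such that:
\begin{enumerate}[(i)]
\item $f(y)\neq0$ for all nonzero $f\in E[Y]$;
\item $\omega_Nf(y)>\omega_Nh(y)$ for all nonzero $f,h\in E[Y]$ with $\omega f(b)>\omega h(b)$;
\item $u_j(y)$ is an $e_j$-th power in $N$ for every $j$.
\end{enumerate}
If $\omega f(b)=\omega h(b)$, then $\omega(f-ch)(b)>\omega h(b)$ for some $c\in F^\times$, so (ii) gives $\omega_Nf(y)=\omega_Nh(y)$. Thus $b\mapsto y$ defines an embedding of valued fields $E(b)\to N$. It extends to $E(b)^h$, and by \eqref{eqn:kummer} and (iii) to a field embedding of $T$. So $N\models\varphi$. By the compactness theorem, there is a finite set $\PP\subseteq E[Y]\setminus\{0\}$, containing the $u_j$, such that $N\models\varphi$ follows already from (iii) together with (i) and (ii) for $f,h\in\PP$.

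Next we move all of $b_1,\dots,b_r$ at once. Let $F_1=F(\!(g_1)\!)\cdots(\!(g_r)\!)$. This field is large, and $F\prec_\exists F_1$. It carries a henselian $F$-rational valuation $\mu$ that restricts to the $g_i$-adic valuation on each $F(g_i)$. By Lemma~\ref{lem:constants}, $(M,\omega)$ has a henselian extension $(M_1,\tilde\omega)$ with $F_1\subseteq M_1$ and $\tilde\omega$ an $F_1$-rational valuation. The residues of $g_1,\dots,g_r$ are algebraically independent over $M\omega=F$, so $\tilde\omega$ is the Gauss valuation on $M(g_1,\dots,g_r)$. The valuation $\omega'=\mu\circ\tilde\omega$ is henselian, and on each $M(g_i)$ it is the valuation considered in Lemma~\ref{lem:disc}.

For $i\leq r$, apply that lemma to $b_i$, with the set $\PP$ and the number $e$ found above, to obtain $y_i\in M(g_i)$. Let $N_i$ be the relative algebraic closure of $E(y_i)$ in $M_1$. It is henselian for $\omega'$. The element $y_i$ satisfies (i), being transcendental over $M$, and it satisfies (ii) on $\PP$ by (a). By (b), each $u_j(y_i)/u_j(b_i)$ is an $e$-th power in $M_1$. So $u_j(y_i)$ is an $e_j$-th power in $M_1$, and hence in $N_i$. Therefore $N_i\models\varphi_i$. For $i>r$, the sentence $\varphi_i$ holds in $T_i\subseteq M_1$, which is algebraic over $E$. Consequently, some finite extension $B\subseteq M_1$ of $E(y_1,\dots,y_r)$ satisfies all the $\varphi_i$.

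Finally, consider $k=B\tilde\omega\subseteq F_1$. It is finite over $E(y_1,\dots,y_r)\tilde\omega$, which is a subfield of $F(g_1,\dots,g_r)$ and therefore finitely generated over $F$. By (c), the field $k$ contains a nonconstant element of each $F(g_i)$. So $\trdeg(k/F)\geq r$, whereas $\trdeg(B/F)\leq n-1+r$. Lemma~\ref{lem:residue} now gives $F\prec_\exists B$.
\end{proof}

\begin{proposition}\label{prop:valued}
Assume \Rf{n}. Let $(F,\nu)$ be a henselian valued field with uniformizer $\pi$, let $\omega$ be a henselian $F$-rational valuation on $M$, and put $v=\nu\circ\omega$. Then every $\frag{n-1}$-$\Ldiv(F)$-sentence true in $(M,v)$ is true in $(F,\nu)$.
\end{proposition}

\begin{proof}
We may assume that $M\neq F$ and that $\omega M$ is divisible. After selecting true disjuncts, the sentence has the form
\[
\exists x_1,\dots,x_{n-1}\bigwedge_{i=1}^l\chi_i(x),\qquad\chi_i(x)=\exists y\bigwedge_j\exists z\,\psi_{ij}(x,y,z),
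\]
where $\psi_{ij}$ is quantifier-free of degree less than $p$ in $z$. Choose witnesses $a$, $b_i$, $z_{ij}$ in $M$, and put $E=F(a)$.

Let $E_i=E(b_i)$ if this field is not $F$, and otherwise let $E_i$ be any proper simple extension of $F$ in $M$. In both cases $E_i$ is a simple extension of $E$ that contains $b_i$, and $\omega E_i\neq0$. Let $T_i$ be the maximal tame extension of $E_i^h$ in $M$. For a prime $\ell\neq p$ and $u\in T_i^\times$, there is $c\in F^\times$ such that $\rv(cu)$ is an $\ell$-th power in $\RV(M)$. Then $cu$ has an $\ell$-th root in $M$, and this root lies in $T_i$. So $T_i\subseteq M$ satisfies the assumptions of Lemma~\ref{lem:tame}.

Fix $i$ and $j$. We may write the atomic formulas of $\psi_{ij}(a,b_i,Z)$ as $f=0$ or $f\mid h$, with $f,h\in T_i[Z]$ of degree less than $p$. Let $\PP$ consist of these polynomials, together with $h-cf$ whenever $h(z_{ij})/f(z_{ij})$ is defined and has $\omega$-residue $c\in F^\times$. In that situation $f(z_{ij})\mid h(z_{ij})$ holds if and only if $\nu(c)\geq0$. In all other situations its truth is determined by which of the two elements vanish and which has the larger $\omega$-value. Hence the element $z'\in T_i$ given by Lemma~\ref{lem:tame} satisfies the same atomic formulas of $\psi_{ij}(a,b_i,Z)$ as $z_{ij}$. It follows that $(T_i,v)\models\chi_i(a)$.

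Let $\rho_i(x)$ be the ring translation of $\chi_i(x)$. Since $(T_i,v,\pi)\models\Hpi$, we have $T_i\models\rho_i(a)$. The field $F$ is large, so Theorem~\ref{thm:drop} yields an extension $B$ of $E$ with $B\models\bigwedge_i\rho_i(a)$ and $F\prec_\exists B$. Thus $F\models\exists x\bigwedge_i\rho_i(x)$. As $(F,\nu,\pi)\models\Hpi$, this is the assertion.
\end{proof}

\section{Monotonicity}

\noindent
Throughout this section, $(C,u)$ is a valued field with value group $\ZZ$, uniformizer $\pi$ and excellent valuation ring. We call an extension $(K,v)$ of $(C,u)$ \emph{admissible} if it is henselian, has uniformizer $\pi$, and $Kv/Cu$ is separable. We need three results from \cite{ADF23,AF26}, none of which uses any form of \Rfour.

\begin{lemma}\label{lem:section}
Let $(K,v)$ be admissible. There are a complete admissible extension $(K',v')$ of $(C,u)$ with value group $\ZZ$ and $Kv\prec K'v'$, and elementary extensions $(K',v')\prec(F,\nu)$ and $(K,v)\prec(M,v_M)$, such that $F$ is a subfield of $M$ over $C$ and $v_M=\nu\circ\omega$ for a henselian $F$-rational valuation $\omega$ on $M$.
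\end{lemma}

\begin{proof}
This is the construction in the proofs of \cite[Proposition 4.1 and Lemma 4.3]{AF26}, which goes back to \cite[Corollary 4.6 and Proposition 4.11]{ADF23}. Let $(K^*,v^*)$ be an $\aleph_1$-saturated elementary extension of $(K,v)$, and let $v^+$ be the coarsening of $v^*$ by the convex subgroup $\ZZ v(\pi)$. The field $K'=K^*v^+$ contains $C$, is complete for the induced valuation $v'$, and has residue field $K^*v^*$. The extension $K'/C$ is separable because $\OO_u$ is excellent; see the proof of \cite[Theorem 5.5]{AF26}. As recalled in the proof of \cite[Proposition 4.1]{AF26}, the henselian field $(K^*,v^+)$ therefore has an elementary extension $(M,\omega)$ whose residue map has a section that is the identity on $C$. Use this section to identify $F=M\omega\succ K'$ with a subfield of $M$. The valuations $v^*$ and $v'$ are definable in $\Lring(\pi)$, so they extend to the required $v_M$ and $\nu$.
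\end{proof}

\begin{lemma}[{\cite[Lemma 4.2]{AF26}}]\label{lem:complete}
Let $(K,v)$ and $(L,w)$ be complete and admissible, with value group $\ZZ$. If $\Th_\exists(Kv,Cu)\subseteq\Th_\exists(Lw,Cu)$, then $\Th_\exists(K,C)\subseteq\Th_\exists(L,C)$.
\end{lemma}

\begin{lemma}[{\cite[(4.1), in the proof of Theorem 4.8]{AF26}}]\label{lem:ruled}
Let $(K,v)$ and $(L,w)$ be admissible with $\Th_{\exists_n}(Kv,Cu)\subseteq\Th_{\exists_n}(Lw,Cu)$. If $E\subseteq K$ is generated over $C$ by $n$ elements, then $\Th_\exists(Ev,Cu)\subseteq\Th_\exists(Lw,Cu)$.
\end{lemma}

Theorem~\ref{thm:intro} is the case $C=\FF_p(t)$ of the following result.

\begin{theorem}\label{thm:main}
Let $(K,v)$ and $(L,w)$ be admissible extensions of $(C,u)$. Let $n\geq1$ and assume \Rf{n}.
\begin{enumerate}
\item If $\Th_{\exists_n}(Kv,Cu)\subseteq\Th_{\exists_n}(Lw,Cu)$, then $\Th_{\exists_n}(K,v,C)\subseteq\Th_{\exists_n}(L,w,C)$.
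\item If $\Th_{\exists}(Kv,Cu)\subseteq\Th_{\exists}(Lw,Cu)$, then
\[
\Th_{\frag{n-1}}(K,v,C)\subseteq\Th_{\frag{n-1}}(L,w,C).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). Let $K',F,M$ be given by Lemma~\ref{lem:section} for $K$, and let $L',F_L,M_L$ be the corresponding fields for $L$. Let $\varphi$ be an $\frag{n-1}$-$\Ldiv(C)$-sentence true in $(K,v)$. It holds in $(M,v_M)$, hence in $(F,\nu)$ by Proposition~\ref{prop:valued}, and hence in $(K',v')$. So its ring translation $\rho$ holds in $K'$, and then in $L'$ by Lemma~\ref{lem:complete}. Since $\rho$ is existential and $L'\subseteq F_L\subseteq M_L\succ L$, it holds in $L$. Thus $(L,w)\models\varphi$.

For (1), let $\varphi$ be an $\exists_n$-$\Ldiv(C)$-sentence with witnesses $a_1,\dots,a_n\in K$, and put $E=C(a_1,\dots,a_n)$. The henselization $E^h\subseteq K$ is admissible and satisfies $\varphi$. By Lemma~\ref{lem:ruled}, part (2) applies to $E^h$ and $L$, so $(L,w)\models\varphi$.
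\end{proof}

The converse is proved by the argument of \cite[Remark 4.17]{ADF23}, cf.\ \cite[Remark 4.10]{AF26}.

\begin{proposition}\label{prop:converse}
Suppose that $\Th_{\exists_n}(K,C)\subseteq\Th_{\exists_n}(L,C)$ for every $(C,u)$ as above and all admissible $(K,v)$ and $(L,w)$ with $Kv=Lw=Cu$. Then \Rf{n} holds. In particular, each of the two implications in Theorem~\ref{thm:main}, taken for all $C$, $K$ and $L$, is equivalent to \Rf{n}.
\end{proposition}

\begin{proof}
Let $F$ be large, and let $\omega$ be an $F$-rational valuation on $N$. Take $C=F(t)$ and $L=\ls{F}{t}$ with the $t$-adic valuation. Compose the Gauss extension of $\omega$ to $N(t)$ with the $t$-adic valuation on its residue field $F(t)$, and let $K$ be the henselization of $N(t)$ for this valuation. Both $K$ and $L$ are admissible with residue field $F$. An $\exists_n$-$\Lring(F)$-sentence true in $N$ holds in $K$, hence in $\ls{F}{t}$ by assumption, and hence in the large field $F$.
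\end{proof}

\begin{remark}
By Proposition~\ref{prop:converse}, removing the degree bound from Theorem~\ref{thm:main}(2) would prove \Rf{n+1}. Part (2) gives the conclusion asked for in \cite[Remark 5.6]{AF26} under \Rf{n} instead of \Rf{n+1}. However, it compares the full existential theories of the residue fields, and we do not know whether their $\exists_{n-1}\exists_1$-theories would suffice. This makes no difference when the residue fields are equal.
\end{remark}

\section{Applications}

\noindent
Since \Rf{4} holds by \cite[Corollary 7.4]{AF26}, all results of the previous two sections are unconditional for $n\leq4$.

\begin{corollary}\label{cor:decidable}
Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item If $\Th_{\exists_4}(k)$ is decidable, then so is $\Th_{\exists_4}(\ls{k}{t},v_t,t)$.
\item If $\Th_{\exists}(k)$ is decidable, then so is $\Th_{\frag{3}}(\ls{k}{t},v_t,t)$.
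\end{enumerate}
Both statements apply to $k=\FF_q$ and to $k=\overline{\FF_q}$.
\end{corollary}

\begin{proof}
Let $\Sigma$ consist of $\Hpi$, the axiom $p=0$, and axioms stating that the residue field satisfies the same $\exists_4$-sentences as $k$ in case (1), or the same existential sentences as $k$ in case (2). This theory is recursive and has $(\ls{k}{t},v_t,t)$ as a model. Every model is an admissible extension of $(\FF_p(t),v_t)$, with $\varpi$ in the role of $t$. By Theorem~\ref{thm:main}, all models agree on the fragment in question. So for each sentence in the fragment, $\Sigma$ proves either the sentence or its negation, and a search through all proofs decides which.
\end{proof}

For example, given $f,h\in\FF_p[t][X_1,\dots,X_4]$, one can decide whether $v_tf(x)\leq v_th(x)$ for all $x\in\ls{\FF_q}{t}^4$. One can also decide any system of equations, inequations and valuation inequalities in five unknowns over $\ls{\FF_q}{t}$, with coefficients in $\FF_p[t]$, provided that one unknown occurs with degree less than $p$.

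We also obtain the conclusion of \Rfour\ for some function fields of dimension four, without uniformizing the given valuation.

\begin{corollary}\label{cor:fourfolds}
Let $F$ be large, let $E/F$ be finitely generated with $\trdeg(E/F)\leq3$, and let $N$ be an extension of degree less than $p$ of the rational function field $E(b)$. If $N$ carries an $F$-rational valuation, then $F\prec_\exists N$.
\end{corollary}

\begin{proof}
The extension $N^h/E(b)^h$ has degree less than $p$, so it is tame. Apply Theorem~\ref{thm:drop} with $n=4$, $l=1$ and $T_1=M=N^h$ to any existential $\Lring(F)$-sentence true in $N$.
\end{proof}

\begin{remark}
For large $p$, the innermost layer can be much more general. Let $\theta(u_1,\dots,u_m)$ be any existential $\Ldiv$-formula without parameters. There is $p_0$, depending only on $\theta$, such that for $p\geq p_0$ one may allow, besides the formulas $\exists z\,\psi$, all formulas $\theta(f_1,\dots,f_m)$ in Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:decidable}(2). Here the $f_i$ are arbitrary polynomials in the outer variables and the parameters.

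To see this, it suffices to replace Lemma~\ref{lem:tame} in the proof of Proposition~\ref{prop:valued} by the following statement: for $p\geq p_0$, if $T\subseteq M$ are as in that lemma and $v$ refines $\omega$, then every tuple from $T$ that satisfies $\theta$ in $(M,v)$ does so in $(T,v)$. If no such $p_0$ existed, an ultraproduct would give a counterexample of residue characteristic zero with $\omega T$ nontrivial and divisible. There $(T,\omega)\prec_\exists(M,\omega)$ by the existential Ax--Kochen--Ershov principle \cite[Section 4.6]{PD}. Since $T\omega=M\omega$, the atomic $v$-conditions on the witnesses are implied by $\omega$-conditions with parameters from $T$, as in the proof of Proposition~\ref{prop:valued}. This is a contradiction.
\end{remark}

\end{document}
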